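# Lévy processes perturbed at zero: all limits, and strong solutions of the skew equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process is restarted by a small random jump whenever it hits zero. Iksanov and Pilipenko gave sufficient conditions for convergence when the process is symmetric stable. We give a necessary and sufficient condition for every point-recurrent Lévy process of unbounded variation and every sequence of vanishing jump laws. This settles the critical case omitted from their theorem. The limits are exactly the solutions of $X=x+U+S(L)$, where $L$ is the local time of $X$ at zero, and we determine for which Lévy processes $S$ this equation is solvable. We prove strong existence and pathwise uniqueness for a class that includes the skew stable process, answering a question of Iksanov and Pilipenko. For one-sided stable noise, strong existence can fail.

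## 1. Introduction

### 1.1 Previous results

Iksanov and Pilipenko [IP, Theorem A] consider a symmetric $\alpha$-stable process $U$, $1<\alpha<2$, restarted from zero by jumps distributed as $\zeta/n$. They prove convergence in two cases.

- If $\zeta$ is in the domain of attraction of a $\beta$-stable law with $\beta<\alpha-1$, the limit is their *skew stable process*.
- If $\zeta$ is in such a domain with $\alpha-1<\beta<1$, or if $E|\zeta|<\infty$, the limit is $U$.

They show that the skew stable process is a weak solution of
$$X_t=x+U_t+S(L_t),\tag{1}$$
where $S$ is an independent $\beta$-stable process and $L$ is the Blumenthal–Getoor local time of $X$ at $0$. They prove uniqueness in law among Feller solutions. They leave open strong existence and uniqueness (their Problem 3) and uniqueness among non-Markov solutions (Problem 4).

Dong, Iksanov and Pilipenko [DIP] proved a random walk analogue with the same dichotomy, again omitting $\beta=\alpha-1$. The 2026 survey [P, §6] also presents the theory for symmetric stable noise.

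More is known for Brownian noise and for reflection. Harrison and Shepp [HS] proved that $X=W+\gamma\ell$, with $\ell$ the symmetric local time, has a unique strong solution if $|\gamma|\le1$ and no solution otherwise. Jump-type reflection on a half-line is treated in [IPP, PS], and Brownian motions on star graphs in [BP].

### 1.2 Setting

Let $U$ be a real Lévy process with $Ee^{i\xi U_t}=e^{-t\Psi(\xi)}$, and put $\sigma_y=\inf\{t\ge0:y+U_t=0\}$. We assume throughout:

**(H)** $U$ has unbounded variation, and $\sigma_y<\infty$ a.s. for every $y$.

This covers all strictly stable processes of index in $(1,2]$ and all centred Lévy processes with a Gaussian part. Put
$$g(y)=Ee^{-\sigma_y},\qquad h=1-g,\qquad \kappa_\pm=\lim_{y\to0\pm}\frac{h(y)}{|y|}\in(0,\infty].$$
The limits exist by Lemma 6. Set $\kappa(0)=0$ and $\kappa(d)=\kappa_\pm|d|$ for $\pm d>0$.

Let $S$ be a Lévy process with exponent $\Psi_S$ and Lévy measure $\theta$. If $S$ has bounded variation, write $\Psi_S(\xi)=-id\xi+\int(1-e^{i\xi y})\theta(dy)$ and define
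$$I(S)=\kappa(d)+\int h\,d\theta .$$
Otherwise put $I(S)=\infty$. Call $S$ **admissible** if $I(S)<1$, or if $I(S)=1$ and $S$ is not compound Poisson.

A **solution** of (1) is a quadruple $(U,S,X,L)$ on a filtered probability space with the following properties. We write $Y=S(L)$.

- **(S1)** $U$ is an $(\mathcal F_t)$-Lévy process, and $S$ is independent of $U$. The processes $X,L$ are adapted, $L$ is continuous and nondecreasing, $L_0=0$, and (1) holds.
- **(S2)** $dL$ is carried by $\{t:X_t=0\}$, and $e^{-t}g(X_t)+\int_0^te^{-s}dL_s$ is a martingale.
- **(S3)** For each $\xi$, $e^{i\xi Y_t}+\Psi_S(\xi)\int_0^te^{i\xi Y_s}dL_s$ is a local martingale.

Condition (S2) is the Blumenthal–Getoor normalisation $E^x\int_0^\infty e^{-t}dL_t=g(x)$ used in [IP], stated without assuming the Markov property. Condition (S3) says that the solution does not anticipate the unused part of $S$.

**The perturbed processes.** Let $\zeta_n\neq0$ be random variables tending to $0$ in probability. Let $\zeta_{n,1},\zeta_{n,2},\dots$ be independent copies of $\zeta_n$, independent of $U$. Given a starting point $x_n$, put $T_0=\sigma_{x_n}$ and
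$$T_k=\inf\{t\ge T_{k-1}:x_n+U_t+\zeta_{n,1}+\dots+\zeta_{n,k}=0\}.$$
With $c_n=Eh(\zeta_n)$, which tends to $0$, define
$$S_n(l)=\sum_{k\le l/c_n}\zeta_{n,k},\quad L^n_t=c_n\#\{k\ge0:T_k\le t\},\quad Y^n=S_n(L^n),\quad X^n=x_n+U+Y^n .$$
For $\zeta_n=\zeta/n$ this is the model of [IP]. The Skorokhod space $D$ carries the $J_1$ topology.

### 1.3 New results

**Theorem 1 (all limits).** The following are equivalent.

(a) The processes $X^n$ with $x_n=0$ converge in law in $D$.

(b) The functions
$$\Psi_n(\xi)=\frac{1-Ee^{i\xi\zeta_n}}{Eh(\zeta_n)}$$
converge pointwise to the exponent of an admissible Lévy process $S$.

In that case, whenever $x_n\to x$, the quadruples $(U,S_n,X^n,L^n)$ converge in law in $D^4$ to the solution of (1). Every admissible $S$ arises from some sequence $(\zeta_n)$.

Independent random starting points are covered by conditioning.

**Theorem 2 (solvability).** Equation (1) has a solution if and only if $S$ is admissible. The law of $(U,S,X,L)$ is then unique. The process $X$ is Feller, spends zero time at $0$, and satisfies
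$$E\int_0^\infty e^{-t}e^{i\xi X_t}dt=\frac{e^{i\xi x}-g(x)\Psi_S(\xi)}{1+\Psi(\xi)}.\tag{2}$$

For standard Brownian motion, $\kappa_\pm=\sqrt2$. If also $S(l)=\gamma l/\sqrt2$, admissibility is the Harrison–Shepp condition $|\gamma|\le1$.

**Theorem 3 (strong solutions).** Let $S$ be admissible, and suppose that
$$I(S)=1\qquad\text{or}\qquad I(-S)<\infty.\tag{3}$$
Then $L_t$ is a.s. a measurable function of $(U_s)_{s\le t}$ and $S$, and this function is the same for all solutions starting from $x$. Thus (1) has a strong solution, and any two solutions with the same $x,U,S$ coincide.

If, in Theorem 1, the perturbations and $S$ are jointly independent of $U$ and $S_n\to S$ in probability, then $(X^n,L^n)\to(X,L)$ in probability.

Condition (3) holds for every admissible $S$ if $U$ is symmetric, or has a Gaussian part, or is strictly stable with jumps of both signs.

**Corollary 4 (the complete form of Theorem A of [IP]).** Let $U$ be strictly $\alpha$-stable, $1<\alpha<2$, with jumps of both signs. Let $\zeta\ne0$ be arbitrary, $\zeta_n=\zeta/n$ and $x_n=0$.

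1. $X^n\Rightarrow U$ if and only if $m(r)=E(|\zeta|\wedge r)^{\alpha-1}$ is slowly varying at infinity. This holds if $E|\zeta|^{\alpha-1}<\infty$. It also holds in the critical case, where $P(|\zeta|>r)$ is regularly varying of index $-(\alpha-1)$.
2. $X^n$ converges to a different limit if and only if $P(|\zeta|>r)$ is regularly varying of index $-\beta$ for some $\beta\in(0,\alpha-1)$ and $P(\zeta>r)/P(|\zeta|>r)$ converges. The limit is then the unique strong solution of (1) for a $\beta$-stable $S$ with $I(S)=1$.

In all other cases $X^n$ does not converge.

Condition (3) cannot be dropped from Theorem 3.

**Theorem 5.** Let $U$ be spectrally positive and stable, with $Ee^{-\lambda U_t}=e^{t\lambda^\alpha}$, $1<\alpha<2$. The equation $X=U+\gamma L$ has a solution if and only if $0\le\gamma\le1$. It has a strong solution if and only if $\gamma\in\{0,1\}$.

Theorem 3 applies to all the equations in Theorems B–D of [IP], so it answers the strong-solution part of their Problem 3. Theorem 2 gives the non-Markov uniqueness sought in Problem 4, with local time defined by (S2). We do not treat Davie's path-by-path uniqueness or other definitions of local time, and we do not claim that (3) is necessary.

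## 2. Preliminaries

By the Kesten–Bretagnolle theory [B, §II.5; S, §43], (H) implies that $0$ is regular for itself. Moreover, $U$ has bounded continuous resolvent densities $u_\lambda$, and
$$g_\lambda(y):=Ee^{-\lambda\sigma_y}=u_\lambda(-y)/u_\lambda(0).$$
Thus $g_\lambda$ is continuous, vanishes at infinity, and lies in $(0,1)$ away from the origin. Write $h_\lambda=1-g_\lambda$, $\varphi_\lambda=-\log g_\lambda$ and $\varphi=\varphi_1$.

The kernel $V(y,f)=E\int_0^{\sigma_y}e^{-t}f(y+U_t)dt$ has total mass $h(y)$. The strong Markov property gives
$$V(y,e^{i\xi\cdot})=\frac{e^{i\xi y}-g(y)}{1+\Psi(\xi)},\qquad h_\lambda(y)=h(y)+(\lambda-1)V(y,g_\lambda).\tag{4}$$

**Lemma 6.**

(a) The limits $\kappa_\pm$ exist, and $c(|y|\wedge1)\le h(y)\le\kappa(y)$ for some $c>0$. The function $h$ is subadditive, and $|g(y+z)-g(y)|\le h(z)+h(-z)$.

(b) The quantity $r_\lambda:=\liminf_{y\to0}h_\lambda(y)/h(y)$ tends to infinity with $\lambda$.

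*Proof.* (a) One way to hit $-y-z$ is to hit $-y$ first. Hence $g_\lambda(y+z)\ge g_\lambda(y)g_\lambda(z)$. This gives the subadditivity of $\varphi_\lambda$ and $h$, and the last inequality.

We now use Fekete's argument. For $y,z>0$ write $y=kz+r$ with $k$ an integer and $0\le r<z$. Then $\varphi_\lambda(y)\le k\varphi_\lambda(z)+\varphi_\lambda(r)$. Letting $z\downarrow0$ shows that
$$\lim_{z\downarrow0}\varphi_\lambda(z)/z=\sup_{y>0}\varphi_\lambda(y)/y.$$
The same argument applies on the negative side. Since $h_\lambda\le\varphi_\lambda$ and $h_\lambda\sim\varphi_\lambda$ at $0$, (a) follows.

(b) Consider $y\downarrow0$; the other side is identical. If $\kappa_+<\infty$, then $\lim h_\lambda(y)/h(y)\ge\varphi_\lambda(1)/\kappa_+$, which tends to infinity with $\lambda$.

If $\kappa_+=\infty$, then by (4) the characteristic function of $V(y,\cdot)/h(y)$ tends to $1/(1+\Psi)$. Hence, for $\lambda>1$,
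$$\lim_{y\downarrow0}\frac{h_\lambda(y)}{h(y)}=1+(\lambda-1)E\int_0^\infty e^{-t}g_\lambda(U_t)dt=1+E\sum_{(a,b)}e^{-b}\big(1-e^{-(\lambda-1)(b-a)}\big).$$
The sum is over the excursion intervals of $U$ away from $0$. Infinitely many of them lie in $[0,1]$, because $0$ is regular and the zero set is Lebesgue-null. Monotone convergence finishes the proof. ∎

**Lemma 7.** Let $\nu_n$ be finite measures on $\mathbb R\setminus\{0\}$. Suppose that $\int(1-e^{i\xi y})\nu_n(dy)\to\Psi_S(\xi)$ for all $\xi$, where $S$ is a Lévy process, and that $\int h\,d\nu_n\to c<\infty$. Then $I(S)\le c$, and
$$h\nu_n\to h\theta+q\delta_0\ \text{ weakly},\qquad q=c-\textstyle\int h\,d\theta.\tag{5}$$

*Proof.* By [S, Theorem 8.7], $\int f\,d\nu_n\to\int f\,d\theta$ for bounded continuous $f$ vanishing near $0$. This gives (5). In particular $\int(|y|\wedge1)\theta(dy)<\infty$.

Let $\chi(y)=(y\wedge1)\vee(-1)$. The function $(1-e^{i\xi y}+i\xi\chi(y))/h(y)$, set to $0$ at $0$, is bounded and continuous. Integrating it in (5) shows that the limit
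$$d=\lim_n\int\chi\,d\nu_n-\int\chi\,d\theta$$
exists, and that $\Psi_S(\xi)=-id\xi+\int(1-e^{i\xi y})\theta(dy)$.

The bounded function $\chi/h$, set to $1/\kappa_+$ at $0$, is upper semicontinuous. So (5) gives $d\le q/\kappa_+$. Likewise $-d\le q/\kappa_-$. Thus $\kappa(d)\le q$. ∎

The next lemma is essentially due to Straka and Henry [SH].

**Lemma 8.** Let $(w_n,\tau_n)\to(w,\tau)$ in $D([0,\infty),\mathbb R^k\times\mathbb R_+)$. Suppose the $\tau_n$ are nondecreasing, $\tau$ is strictly increasing, and all are unbounded. Put $L_n(t)=\inf\{l:\tau_n(l)>t\}$, and define $L$ likewise. Then $L$ is continuous, $L_n\to L$ locally uniformly, and $w_n\circ L_n\to w\circ L$ in $J_1$.

*Proof.* The first two assertions follow from the strict monotonicity of $\tau$.

Reparametrising $(w_n,\tau_n)$ by an increasing homeomorphism does not change $w_n\circ L_n$. So we may assume that the convergence is locally uniform, and then replace $w_n$ by $w$. By uniform approximation, we may assume that $w$ is a step function with jumps at $0<l_1<l_2<\cdots$.

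Now $w\circ L_n$ and $w\circ L$ take the same successive values. Their jump times are $\tau_n(l_i-)$ and $\tau(l_i-)$. The former converge to the latter, which are positive and distinct. ∎

## 3. Properties of every solution

For a solution, put $\tau(l)=\inf\{t:L_t>l\}$. We compare $\tau$ with a time defined from $x,U,S$ alone. Given $l>0$ and an integer $m\ge0$, set $\delta=l2^{-m}$ and
$$t_0=\sigma_x,\qquad t_i=\inf\{t\ge t_{i-1}:x+U_t+S(i\delta)=0\}.$$
The time $t_{2^m}$ is nondecreasing in $m$. Call its limit $\tau^*(l)$. It is the time that $x+U$ needs to visit the successive values of $-S$ on $[0,l]$ in order.

**Lemma 9.** Every solution has the following properties.

(a) $Ee^{-\tau(l)}=g(x)e^{-l}$. In particular $P(L_t>l)\le e^{t-l}$.

(b) $S$ is admissible. If $I(S)=1$, then $\tau(l)=\tau^*(l)$ a.s. for each $l>0$.

(c) $X$ spends zero time at $0$. The process $Y$ jumps only when $X_{t-}=0$, and $U$ jumps only when $X_{t-}\ne0$.

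*Proof.* (a) We have $g(X)=1$ $dL$-almost everywhere. So (S2) and integration by parts show that $e^{L_t-t}g(X_t)$ is a local martingale. Up to time $\tau(l)$ it is bounded by $e^{l-t}$. If $\tau(l)<\infty$, zeros of $X$ accumulate at $\tau(l)$ from the right, so $X_{\tau(l)}=0$. Optional stopping gives (a).

(b) Since $x+U_{\tau(r)}+S(r)=0$ whenever $\tau(r)<\infty$, induction gives $t_i\le\tau(i\delta)$. Hence $\tau^*(l)\le\tau(l)$. Conditioning on $S$ and using the strong Markov property of $U$, we obtain
$$g(x)e^{-l}=Ee^{-\tau(l)}\le Ee^{-\tau^*(l)}\le g(x)\big(Eg(S(\delta))\big)^{l/\delta}\le g(x)e^{-l\,Eh(S(\delta))/\delta}.\tag{6}$$
Thus $Eh(S(\delta))\le\delta$.

Apply Lemma 7, along a subsequence, to the measures $\delta^{-1}P(S(\delta)\in\cdot)$ on $\mathbb R\setminus\{0\}$. It gives
$$I(S)\le\liminf_{m\to\infty}Eh(S(\delta))/\delta\le1 .$$
If $I(S)=1$, letting $m\to\infty$ in (6) gives $Ee^{-\tau(l)}=Ee^{-\tau^*(l)}$. Hence $\tau(l)=\tau^*(l)$ a.s.

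If, in addition, $S$ were compound Poisson, it would vanish on $[0,1]$ with positive probability. On that event $\tau(1/2)=\tau(1)=\sigma_x$, contradicting the continuity of $L$.

(c) If $Y$ jumps at $t$, then $L_s<L_t$ for all $s<t$. So zeros of $X$ accumulate at $t$ from the left, and $X_{t-}=0$.

By (b), $Y$ has finite variation, so $X$ is a semimartingale. The occupation times and Meyer–Tanaka formulas [Pr, §IV.7] give
$$\int_0^t1_{\{X_s=0\}}d[X]^c_s=0,\qquad \sum_{s\le t}1_{\{X_{s-}=0\}}|\Delta X_s|<\infty.$$
If $U$ has a Gaussian part, the first identity shows that $X$ spends zero time at $0$.

Otherwise, the Lévy measure $\Pi$ of $U$ satisfies $\int(|y|\wedge1)\Pi(dy)=\infty$. The process $\sum_{s\le t}1_{\{X_{s-}=0\}}(|\Delta U_s|\wedge1)$ is finite and has bounded jumps. So its compensator
$$\mathrm{Leb}\{s\le t:X_s=0\}\int(|y|\wedge1)\Pi(dy)$$
is finite, and again $X$ spends zero time at $0$.

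In both cases the compensation formula now shows that $U$ does not jump when $X_{t-}=0$. ∎

## 4. Proofs of Theorems 1 and 2

### 4.1 Limit points are solutions

Put $\nu_n=c_n^{-1}P(\zeta_n\in\cdot)$, so that $\int h\,d\nu_n=1$. When $x_n=0$, summing over the intervals $[T_{k-1},T_k)$ shows that
$$\mu_n:=\int_0^\infty e^{-t}P(X^n_t\in\cdot)\,dt=\int V(y,\cdot)\,\nu_n(dy).$$
By (4), the characteristic function of $\mu_n$ is
$$\hat\mu_n=\frac{1-\Psi_n}{1+\Psi}.\tag{7}$$

Now assume condition (b) of Theorem 1, and let $x_n\to x$. Then (5) holds with $q=1-\int h\,d\theta$. Define
$$A_n(l)=\sum_{k\le l/c_n}\varphi(\zeta_{n,k}),\qquad \tau_n(l)=T_{\lfloor l/c_n\rfloor},\qquad A(l)=ql+\sum_{r\le l}\varphi(\Delta S(r)).$$
Note that $L^n$ is the right-continuous inverse of $\tau_n$.

**Lemma 10.** The pairs $(U,(S_n,A_n,\tau_n))$ are tight in $D\times D([0,\infty),\mathbb R^3)$. Every limit point has the form $(U,(S,A,\tau))$, with $A$ as above and $\tau$ strictly increasing and unbounded. If $L$ is the inverse of $\tau$ and $X=x+U+S(L)$, then $(U,S,X,L)$ is a solution. Along the same subsequence, and jointly with the above, $X^n$, $L^n$ and $A_n(L^n)$ converge in law in $D$ to $X$, $L$ and $A(L)$.

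*Proof.* **Tightness.** The process $(S_n,A_n,\tau_n-T_0)$ is a random walk with i.i.d. steps. For $\lambda\ge0$, the function $e^{i\xi y}(1-g(y)^\lambda)/h(y)$ is bounded and continuous, with limit $\lambda$ at $0$. So (5) gives
$$\int(1-e^{i\xi y-\lambda\varphi(y)})\nu_n(dy)\to\Psi_S(\xi)+\lambda q+\int e^{i\xi y}(1-g(y)^\lambda)\theta(dy).$$
The right side is the joint exponent of $(S,A)$.

By (7) and Lévy's continuity theorem, $\mu_n$ converges weakly to a probability measure $\mu$. By (4),
$$\int h_\lambda\,d\nu_n=1+(\lambda-1)\mu_n(g_\lambda)\to\Phi(\lambda):=1+(\lambda-1)\mu(g_\lambda).$$
By (H), $g_\lambda\to1$ as $\lambda\downarrow0$, so $\Phi(0+)=0$. Hence $\tau_n(1)-T_0$ converges in law, with limiting Laplace transform $e^{-\Phi}$. Also $T_0$ converges in law, because $g_\lambda(x_n)\to g_\lambda(x)$.

Thus the three-dimensional walks are tight at time $1$. By Skorokhod's theorem [K, Theorem 16.14], convergence of random walks at time $1$ implies $J_1$ convergence to a Lévy process. Applied along subsequences, this proves tightness and identifies $(S,A)$. It also shows that $\tau-\tau(0)$ is a subordinator with exponent $\Phi$.

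By (5) and lower semicontinuity,
$$\Phi(\lambda)\ge\int h_\lambda\,d\theta+q\,r_\lambda .$$
Admissibility implies that $q>0$ or that $\theta$ is infinite. Using Lemma 6(b) in the first case, we get $\Phi(\infty)=\infty$. So $\tau$ is strictly increasing and unbounded.

**Identification.** Use Skorokhod's representation along the subsequence. Lemma 8 gives $L^n\to L$, $Y^n\to Y=S(L)$ and $A_n(L^n)\to A(L)$. In particular, $X^n_t\to X_t$ a.s. for all $t$ outside a countable set.

We have $x_n+U_{\tau_n(l)}+S_n(l)=0$. Since $\tau$ is strictly increasing, for all but countably many $l$ the pair $(S,\tau)$ is continuous at $l$ and $U$ is continuous at $\tau(l)$. For such $l$ the identity passes to the limit and gives $X_{\tau(l)}=0$. The measure $dL$ is the image of Lebesgue measure under $\tau$, so it is carried by $\{X=0\}$.

In the natural filtration of $(U,Y^n,L^n)$, the process $U$ is Lévy, and the following are martingales:
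$$e^{-t}g(X^n_t)+\int_{[0,t]}e^{-s}dL^n_s,\qquad e^{i\xi Y^n_t}+\Psi_n(\xi)\int_0^{L^n_t}e^{i\xi S_n(r)}dr.$$
The first is the conditional expectation of $\int_{[0,\infty)}e^{-s}dL^n_s$, because $c_n\sum_{k\ge0}(1-c_n)^k=1$. The second changes only at the times $T_{k-1}$, by
$$e^{i\xi(\zeta_{n,1}+\dots+\zeta_{n,k-1})}\big(e^{i\xi\zeta_{n,k}}-Ee^{i\xi\zeta_n}\big),$$
and this is centred given $U$ and the earlier perturbations.

We also have
$$P(L^n_t>l)\le e^t(1-c_n)^{\lfloor l/c_n\rfloor}\le e^{t+1-l}.$$
So at each fixed $t$ both martingales are uniformly integrable in $n$. Their martingale identities pass to the limit, in the augmented natural filtration of $(U,Y,L)$. So do the independence of the increments of $U$ from the past and the independence of $U$ and $S_n$. This proves (S1)–(S3).

Finally, $U$ and $Y$ have no common jumps, by Lemma 9(c). So addition is $J_1$-continuous at $(U,Y)$, and $X^n\to X$ in $D$. ∎

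### 4.2 Every admissible process occurs

Given an admissible $S$, put
$$\tilde\nu_n=\theta|_{\{|y|>1/n\}}+n|d|\,\delta_{\operatorname{sgn}(d)/n}+(1-I(S))\frac{\delta_{1/n}+\delta_{-1/n}}{h(1/n)+h(-1/n)}.$$
By Lemma 6(a), $\int h\,d\tilde\nu_n\to1$ and $\int(1-e^{i\xi y})\tilde\nu_n(dy)\to\Psi_S(\xi)$.

Admissibility makes the total mass tend to infinity, while the mass outside each neighbourhood of $0$ stays bounded. Let $\zeta_n$ have the normalised law. Then $\zeta_n\to0$ in probability, and condition (b) holds. By Lemma 10, a solution exists for every $x$. Together with Lemma 9(b), this proves the first sentence of Theorem 2.

### 4.3 Uniqueness in law

Take any solution. By Lemma 9, $Y$ has finite variation and no jumps in common with $U$. Apply the product rule to $e^{i\xi U}e^{i\xi Y}$, using (S3) and the fact that $X=0$ $dL$-almost everywhere. It shows that
$$e^{i\xi X_t}+\Psi(\xi)\int_0^te^{i\xi X_s}ds+\Psi_S(\xi)L_t$$
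is a local martingale. By Lemma 9(a) it is a martingale.

Integrate $e^{-t}$ against this martingale and use (S2). For every finite stopping time $T$ we get
$$E\Big[\int_0^\infty e^{-s}e^{i\xi X_{T+s}}ds\,\Big|\,\mathcal F_T\Big]=\frac{e^{i\xi X_T}-g(X_T)\Psi_S(\xi)}{1+\Psi(\xi)}.\tag{8}$$
This proves (2). Since solutions exist for all $x$, the right side of (2) is the Fourier transform of a probability kernel $R(x,\cdot)$.

Iterating (8) gives, for bounded continuous $f$,
$$E\Big[\int_0^\infty e^{-s}\frac{s^k}{k!}f(X_{T+s})\,ds\,\Big|\,\mathcal F_T\Big]=R^{k+1}f(X_T).$$
So the Laplace transform of $s\mapsto E[f(X_{T+s})\mid\mathcal F_T]$ equals $\sum_k(1-\lambda)^kR^{k+1}f(X_T)$ for $0<\lambda<2$. By uniqueness of Laplace transforms and right-continuity, $X$ is strong Markov, with a semigroup $(P_s)$ determined by $R$. Hence the law of $X$ is unique.

Since $X=x+U$ up to time $\sigma_x$, the resolvents of $X$ and $U$ satisfy
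$$R_\lambda f=R^U_\lambda f+\big(R_\lambda f(0)-R^U_\lambda f(0)\big)g_\lambda .$$
Thus $R_\lambda$ preserves $C_0(\mathbb R)$. Together with right-continuity of the paths, this gives the Feller property.

It remains to recover $L,U,S$ from $X$. By (S2), $g(X_t)-\int_0^tg(X_s)ds+L_t$ is a martingale. Therefore
$$E[L_{t+\delta}-L_t\mid\mathcal F_t]=w_\delta(X_t),\qquad w_\delta=g-P_\delta g+\int_0^\delta P_sg\,ds.$$
By orthogonality of martingale differences,
$$E\Big(L_t-\sum_{i=0}^{k-1}w_{t/k}(X_{it/k})\Big)^2\le E\sum_{i=0}^{k-1}(L_{(i+1)t/k}-L_{it/k})^2\to0,$$
because $L$ is continuous and $L_t$ is square integrable. So $L$ is the same functional of $X$ for every solution.

By Lemma 9(c), $Y_t=d\cdot L_t+\sum_{s\le t}1_{\{X_{s-}=0\}}\Delta X_s$, and then $U=X-x-Y$. The solution constructed above has $L_\infty=\infty$, so every solution does. Hence $S=Y\circ\tau$.

This proves Theorem 2. With Lemma 10, it also proves (b)⇒(a) and the joint convergence in Theorem 1.

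### 4.4 Necessity in Theorem 1

Assume (a). Then $\mu_n$ converges weakly, so by (7) the functions $\Psi_n$ converge pointwise to a continuous function. Each $e^{-\Psi_n}$ is an infinitely divisible characteristic function. So the limit is the exponent of a Lévy process $S$, and Lemma 7 gives $I(S)\le1$.

Suppose that $S$ is compound Poisson with $I(S)=1$. Then $q=0$ in (5). Choose $\eta>0$ with $p:=\theta(|y|>\eta)/\theta(\mathbb R)>0$. Take $\varepsilon<\eta$ with $\theta(|y|=\varepsilon)=0$, and let $\rho_n$ be the time of the first perturbation exceeding $\varepsilon$ in absolute value. Summing a geometric series gives
$$Ee^{-\rho_n}=\frac{\nu_n(|y|>\varepsilon)}{\nu_n(|y|>\varepsilon)+\int_{|y|\le\varepsilon}h\,d\nu_n}\to\frac{\theta(|y|>\varepsilon)}{\theta(|y|>\varepsilon)+\int_{|y|\le\varepsilon}h\,d\theta}.$$
The right side tends to $1$ as $\varepsilon\downarrow0$. Also $\liminf_nP(|X^n_{\rho_n}|>\eta)\ge p$. Hence
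$$\liminf_nP\Big(\sup_{t\le\delta}|X^n_t|>\eta\Big)\ge p\qquad\text{for every }\delta>0.$$
Since $X^n_0=\zeta_{n,1}\to0$ in probability, this contradicts tightness in $D$. So $S$ is admissible, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

We use the two-sequence method of Gyöngy and Krylov [GK]. Take two perturbation arrays satisfying (b), with $S_n\to S$ and $S_n'\to S$ in probability. Assume that the arrays and $S$ are jointly independent of $U$, and that both sequences of starting points tend to $x$.

By Lemma 10, every joint limit point consists of two solutions $(X,L)$ and $(X',L')$ with the same $U$, $S$ and $A$. We claim that $L=L'$. If $I(S)=1$, this follows from Lemma 9(b). In Steps 1–3 we therefore assume $I(-S)<\infty$.

**Step 1: martingales given $S$.** Fix $l>0$. Conditionally on both arrays and on $(U_s)_{s\le t}$, the expectation of $e^{-\tau_n(l)}$ is
$$e^{-\tau_n(l)}1_{\{\tau_n(l)\le t\}}+e^{-t-A_n(l)+A_n(L^n_t)}g(X^n_t)1_{\{t<\tau_n(l)\}}.$$
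Indeed, the current passage to zero contributes the factor $g(X^n_t)$, and each remaining perturbation $\zeta_{n,k}$ contributes $e^{-\varphi(\zeta_{n,k})}$.

These martingales are bounded by $1$. Since $l$ is a.s. a continuity point of $(A,\tau)$, Lemma 10 lets us pass to the limit for $t$ outside a countable set. Let $(\mathcal G_t)$ be the usual augmentation of $\sigma(S;\,U_s,L_s,L_s',\ s\le t)$. We obtain the right-continuous martingale $B_t=E[e^{-\tau(l)}\mid\mathcal G_t]$, with
$$B_t=e^{-t-A(l)+A(L_t)}g(X_t)\qquad(t\le\tau(l)).\tag{9}$$
The same holds for $B'_t=E[e^{-\tau'(l)}\mid\mathcal G_t]$. Put $Z=B-B'$ and $T=\tau(l)\wedge\tau'(l)$.

**Step 2: a summable bound.** Define
$$K(r)=A(r)+(\kappa(d)+\kappa(-d))r+\sum_{u\le r}\big(h(\Delta S(u))+h(-\Delta S(u))\big).$$
This nondecreasing process is $\mathcal G_0$-measurable. It is finite because $I(S)+I(-S)<\infty$. Since $X-X'=S(L)-S(L')$, formula (9) and Lemma 6(a) give
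$$|Z_t|\le|K(L_t)-K(L'_t)|\qquad(t\le T).\tag{10}$$

Let $(a_i,b_i)$ be the components of the open set $\{t:L_t>L'_t\}$ for which $a_i<T$. We have $L_{a_i}=L'_{a_i}$, so $Z_{a_i}=0$. On $[a_i,b_i\wedge T]$ we have $L_{a_i}\le L'_t\le L_t\le L_{b_i\wedge T}\le l$. Hence (10) yields
$$\sum_i\ \sup_{a_i\le t\le b_i\wedge T}|Z_t|\le\sum_i\big(K(L_{b_i\wedge T})-K(L_{a_i})\big)\le K(l).\tag{11}$$

**Step 3: the local times agree.** For $\varepsilon>0$, define stopping times by $\beta_0=0$ and
$$\alpha_j=\inf\{t\ge\beta_{j-1}:L_t-L'_t\ge\varepsilon\},\qquad\beta_j=\inf\{t\ge\alpha_j:L_t=L'_t\}.$$
Fix $M$, and let $G=\{K(l)\le M\}\in\mathcal G_0$. Optional stopping gives
$$E\big[1_G1_{\{\alpha_j\le T\}}(Z_{\beta_j\wedge T}-Z_{\alpha_j})\big]=0 .$$
Distinct finite $\alpha_j$ lie in distinct components, so (11) allows us to sum over $j$. Since $Z_{\beta_j}=0$ when $\beta_j\le T$, we get
$$E\big[1_GZ_T1_{\{\alpha_j\le T<\beta_j\text{ for some }j\}}\big]=E\Big[1_G\sum_jZ_{\alpha_j}1_{\{\alpha_j\le T\}}\Big].$$

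Let $\varepsilon\downarrow0$. The left side tends to $E[1_GZ_T1_{\{L_T>L'_T\}}]$. In each component $(a_i,b_i)$, the first time at which $L-L'$ reaches $\varepsilon$ decreases to $a_i$. By right-continuity, the corresponding term on the right tends to $Z_{a_i}=0$. So the right side tends to $0$, by (11) and dominated convergence.

Since $Z_T=E[e^{-\tau(l)}-e^{-\tau'(l)}\mid\mathcal G_T]$, we conclude that
$$E\big[1_G1_{\{L_T>L'_T\}}(e^{-\tau(l)}-e^{-\tau'(l)})\big]=0 .$$
On $\{L_T>L'_T\}$ we have $L'_T<l$, so $\tau(l)=T<\tau'(l)$. The last factor is therefore strictly positive on this event. Letting $M\to\infty$ gives $P(L_T>L'_T)=0$.

This holds for all rational $l>0$. If $L_t>L'_t$ for some $t$, a rational $l$ strictly between these values would give $L_T=l>L'_T$. Hence $L\le L'$ a.s. By symmetry $L=L'$, which proves the claim.

**Step 4: conclusion.** In both cases of (3), all joint limit points lie on the diagonal. So the distance between $(X^n,L^n)$ and $(X'^n,L'^n)$ tends to $0$ in probability. Taking two subsequences of one array shows that $(X^n,L^n)$ is Cauchy in probability. Its limit $(X,L)$, together with $(U,S)$, has the law of the solution.

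By §4.2 and Skorokhod's representation, there is an array with $S_n\to S$ a.s. We may realise it as a measurable function of $(S,\eta)$, where $\eta$ is uniform on $[0,1]$ and independent of $(U,S)$. Each $L^n_t$ is a.s. a function of $(U_s)_{s\le t}$ and the array. Hence
$$L_t=F_t\big((U_s)_{s\le t},S,\eta\big)\quad\text{a.s.}$$
for a measurable $F_t$.

Build a second array from $(S,\eta')$, with $\eta'$ an independent copy of $\eta$. The two limits agree, so $F_t$ a.s. does not depend on its last argument. Thus $L_t$ is a function of $(U_s)_{s\le t}$ and $S$. By Theorem 2, the same relation holds for every solution.

Finally, (3) holds for all admissible $S$ whenever $h(-y)\asymp h(y)$ near $0$. This is clear for symmetric $U$, and for two-sided stable $U$ it follows from (12) below. If $U$ has a Gaussian part, then $\operatorname{Re}\Psi(\xi)\ge c\xi^2$, and [B, Theorem II.19] gives
$$h(y)+h(-y)=\frac1{\pi u_1(0)}\int_{\mathbb R}(1-\cos\xi y)\operatorname{Re}\frac1{1+\Psi(\xi)}\,d\xi\le C|y|.$$
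By Lemma 6(a), $h(y)\asymp|y|$ near $0$. ∎

## 6. Stable noise

Let $\Psi(\xi)=c|\xi|^\alpha(1-ib\operatorname{sgn}(\xi)\tan\frac{\pi\alpha}2)$ with $|b|\le1$, and put $\rho=\alpha-1$. Fourier inversion gives
$$h(y)=\frac1{\pi u_1(0)}\operatorname{Re}\int_0^\infty\frac{1-e^{i\xi y}}{1+\Psi(\xi)}\,d\xi .$$
Rescale $\xi$ by $|y|$ and use $\int_0^\infty(1-e^{\pm i\xi})\xi^{-\alpha}d\xi=-\Gamma(1-\alpha)e^{\mp i\pi\rho/2}$. This gives a constant $k>0$ such that
$$h(y)=k(1-b\operatorname{sgn}y)|y|^\rho+o(|y|^\rho),\qquad y\to0.\tag{12}$$

### Proof of Corollary 4

Here $|b|<1$, so $h(y)\asymp|y|^\rho\wedge1$ and $c_n\asymp n^{-\rho}m(n)$. Write $\bar F(r)=P(|\zeta|>r)$.

**Part 1.** By Theorem 1 and (2), $X^n\Rightarrow U$ if and only if $\Psi_n\to0$. This is equivalent to $\nu_n(|y|>\varepsilon)\to0$ for every $\varepsilon>0$. One direction is (5), and the other follows from
$$|\Psi_n(\xi)|\le2\nu_n(|y|>\varepsilon)+|\xi|\sup_{0<|y|\le\varepsilon}|y|/h(y).$$
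Now $\nu_n(|y|>\varepsilon)\asymp n^\rho\bar F(n\varepsilon)/m(n)$. By monotonicity of $m$ and $\bar F$, the condition is equivalent to
$$r^\rho\bar F(r)/m(r)\to0\qquad(r\to\infty).\tag{13}$$

Since $m(r)=\rho\int_0^rt^{\rho-1}\bar F(t)dt$, condition (13) says that $rm'(r)/m(r)\to0$, which implies slow variation. Conversely, slow variation implies (13), because
$$m(r)-m(r/2)\ge(1-2^{-\rho})r^\rho\bar F(r).$$
If $\bar F$ is regularly varying of index $-\rho$, then $m$ is slowly varying by Karamata's theorem [BGT, Proposition 1.5.9a].

**Part 2.** Suppose the limit is not $U$. Since $\kappa_\pm=\infty$ forces $d=0$, we have $\theta\ne0$. At continuity points, $\bar F(nr)/c_n\to\theta(|y|>r)$. Also $c_{n+1}/c_n\to1$, because $h(y/(n+1))/h(y/n)\to1$ uniformly in $y\neq0$, by (12) and the continuity of $h$.

By the sequential criterion for monotone functions [F, VIII.8, Lemma 3], $\bar F$ is regularly varying and $\theta(|y|>r)=Cr^{-\beta}$. The bound $\int h\,d\theta\le1$ forces $0<\beta<\rho$. Moreover,
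$$P(\zeta>n)/\bar F(n)\to\theta(y>1)/\theta(|y|>1).$$
This convergence extends to real arguments because $\bar F(n+1)/\bar F(n)\to1$.

Conversely, assume the tail conditions. Put $c_\pm=\lim P(\pm\zeta>r)/\bar F(r)$, and let $\eta(dy)=\beta c_\pm|y|^{-1-\beta}dy$ on $\pm y>0$. Karamata's theorem gives
$$Ef(\zeta/n)/\bar F(n)\to\int f\,d\eta$$
for bounded continuous $f$ with $f(y)=O(|y|^\rho)$ at $0$. Take $f=h$ and $f(y)=1-e^{i\xi y}$. Then condition (b) holds with $d=0$ and $\theta=\eta/\int h\,d\eta$, so $I(S)=1$. Theorems 1 and 3 apply. ∎

### Proof of Theorem 5

Here $g(y)=e^{-y}$ for $y\ge0$, so $\kappa_+=1$. By (12), $h(-\varepsilon)\asymp\varepsilon^\rho$ as $\varepsilon\downarrow0$, so $\kappa_-=\infty$. Theorems 2 and 3 give everything except the absence of a strong solution for $0<\gamma<1$. Suppose that one exists.

Let $\varepsilon=1/n$. Let $\zeta_n=-\varepsilon$ with probability $p$ and $\zeta_n=\varepsilon$ otherwise, where
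$$p\,h(-\varepsilon)=(\gamma^{-1}-1)\varepsilon.$$
Then $p\asymp\varepsilon^{1-\rho}$, $c_n\sim\varepsilon/\gamma$ and $\Psi_n(\xi)\to-i\gamma\xi$.

Run two perturbed processes with the same $U$ and independent arrays, starting from $0$ and from $\varepsilon/2$. By Theorem 1, both $(U,L^n)$ and $(U,L'^n)$ converge in law to $(U,L)$. Since $L$ is a function of $U$, both convergences hold in probability.

Let $H=\sigma_1$ be the hitting time of $-1$ by $U$. Put
$$J_n=Y^n_H\in\varepsilon\mathbb Z,\qquad J'_n=\varepsilon/2+Y'^n_H\in\varepsilon(\mathbb Z+\tfrac12).$$
Both converge in probability to $\gamma L_H$. We show that this is impossible.

Call a perturbation an *$a$-trial* if it equals $-\varepsilon$ and is made before $H$ at a time when $U=-a-\varepsilon$. We use three facts.

- If $J_n=a<1$, then $X^n_H<0$. Since $U$ has no negative jumps, the last perturbation before $H$ is an $a$-trial, and after it $U$ reaches $-1$ before $-a$. The same holds for $J_n'$.
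- Given the past at any stopping time, the expected number of later $a$-trials is at most $p/(1-2p)\le2p$ for large $n$. Indeed, the walk of partial sums of the perturbations visits any site at most $1/(1-2p)$ times on average.
- For $r>\varepsilon$, starting from $-a-\varepsilon$, the process $U$ reaches $-a-r$ before $-a$ with probability at most $(\varepsilon/r)^\rho$. This is the two-sided exit formula [B, Theorem VII.8], the scale function being proportional to $r^\rho$.

Fix $\delta>0$ and take $\varepsilon<\delta$. Let $a<a'\le1-\delta$, with one point from each lattice. If $a'-a\ge3\varepsilon/2$, the event $\{J_n,J_n'\}=\{a,a'\}$ requires the following, in this order:

1. an $a$-trial;
2. a passage of $U$ to $-a'$ avoiding $-a$;
3. an $a'$-trial;
4. a passage of $U$ to $-1$ avoiding $-a'$.

If $a'-a=\varepsilon/2$, it requires two trials at distinct times, in either order, with the later one followed by such a passage to $-1$. In both cases the strong Markov property gives
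$$P\big(\{J_n,J'_n\}=\{a,a'\}\big)\le8p^2\Big(\frac{\varepsilon}{a'-a}\Big)^\rho\Big(\frac\varepsilon\delta\Big)^\rho .$$
Summing, for fixed $\eta>0$ and large $n$,
$$P\big(J_n,J_n'\in[-1,1-\delta],\ |J_n-J_n'|\le\eta\big)\le Cp^2\varepsilon^{-1}(\eta/\varepsilon)^{1-\rho}(\varepsilon/\delta)^\rho\le C'\eta^{1-\rho}\delta^{-\rho}.$$

Let $n\to\infty$, then $\eta\downarrow0$, then $\delta\downarrow0$. We obtain $\gamma L_H\ge1$ a.s. Hence $\tau(l)\le H$ for $1<l<1/\gamma$. Lemma 9(a) then gives
$$e^{-l}=Ee^{-\tau(l)}\ge Ee^{-H}=e^{-1},$$
a contradiction. ∎
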